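\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Bubbling near the eigenvalues]{A short construction of bubbling solutions of the Brezis-Nirenberg problem near the eigenvalues in dimensions 4 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Li, Vaira, Wei and Wu on multi-bubble solutions of the Brezis-Nirenberg problem near an arbitrary Dirichlet eigenvalue in dimensions $4$ and $5$. The bubbles are projected with the inverse of $-\Delta-\lambda$ on the complement of the eigenspace. One expansion of the energy then serves both dimensions, and the solutions are found by maximization. Several bubbles may share a limit point. This case is needed for the statement in dimension $4$, where we show that it changes the prefactor of the concentration rate. In dimension $5$ it removes the bound on the number of bubbles.

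\vspace{3mm}\noindent{\bf Keywords:} Brezis-Nirenberg problem; Bubbling solution; Cluster; Reduced energy.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B33; 35B40; 35B44; 35J20.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^N$ be a smooth bounded domain. Since the work of Brezis and Nirenberg \cite{BN}, the problem
\begin{equation}\label{BN}
-\Delta u=\lambda u+|u|^{\frac4{N-2}}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
has been a basic model for loss of compactness. A number $\overline\lambda$ is a \emph{concentration value} if solutions blow up as $\lambda\to\overline\lambda$. For $N\ge4$ the classical one is $\overline\lambda=0$; see \cite{H,R} for one bubble and \cite{MP,PRV} for several.

For $N=4,5$ there are others. In a ball, radial nodal solutions blow up at eigenvalues of $-\Delta$ \cite{ABP,AGGPV,IP}. Iacopetti and Vaira \cite{IV} built solutions made of one bubble and a small multiple of the first eigenfunction in symmetric domains. Li, Vaira, Wei and Wu \cite{LVWW} treated general domains, all eigenvalues and several bubbles. More recently He, Liu, Wei and Wu \cite{HLWW} classified one-bubble blow-up, referring to \cite{IV,LVWW} for existence.

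The construction in \cite{LVWW}, the only one we know in this generality, expands every projection of the equation onto an approximate kernel and then solves a coupled limit system. This suggests a question.
\begin{enumerate}
\item[$(Q)$] Can these solutions be read off from one expansion of the energy, whatever the number of bubbles and the multiplicity of the eigenvalue?
\end{enumerate}
We show that they can.

\subsection{Main results}
Fix a Dirichlet eigenvalue $\lambda_\kappa$, with eigenspace $\Xi$ of dimension $m_\kappa$, and put $\ve=|\lambda-\lambda_\kappa|$. Let $\alpha=\frac{N-2}2$, $p=\frac{N+2}{N-2}$, $2^*=p+1$ and
\[
\U_{\mu,\xi}(x)=[N(N-2)]^{\alpha/2}\Big(\frac{\mu}{\mu^2+|x-\xi|^2}\Big)^{\alpha},\qquad b=\int_{\R^N}\U_{1,0}^p .
\]
Let $\W_{\mu,\xi}\in H^1_0(\Omega)$ solve $-\Delta \W_{\mu,\xi}=\U_{\mu,\xi}^p$.

For $N=4$ let $\M=\{e\in\Xi:\|e\|_2=1\}$. For $N=5$ let $\M$ be the set of maximum points on $\Xi$ of
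\[
\mathcal F(e)=\tfrac12\|e\|_2^2-\tfrac1{2^*}\|e\|_{2^*}^{2^*}.
\]
In both cases $\M$ is compact and $0\notin\M$. Given $k\ge1$, define on $\M\times\overline\Omega^k$
\[
\Psi(e,\pmb\eta)=\sum_{j=1}^k e(\eta_j)^2\quad(N=4),\qquad \Psi(e,\pmb\eta)=\sum_{j=1}^k e(\eta_j)^4\quad(N=5).
\]

\begin{definition}
A nonempty compact set $\C\subset\M\times\Omega^k$ is a \emph{peak set} if $\Psi$ equals a constant $\Psi_0$ on $\C$, $\Psi<\Psi_0$ on the rest of a neighbourhood of $\C$ in $\M\times\Omega^k$, and each $\beta_j=-\operatorname{sgn}e(\eta_j)$ is constant on $\C$ and equal to $\pm1$.
\end{definition}

Here are three examples. The first shows that peak sets exist for all $\Omega$, $\kappa$ and $k$.
\begin{enumerate}
\item[(a)] The global maximum points of $\Psi$ with a given vector of signs, whenever this vector occurs.
\item[(b)] The set $\{e\}\times E_1\times\dots\times E_k$, where $e$ is isolated in $\M$ and $E_j$ is the set of maximum points of $|e|$ in some nodal domain. Nodal domains may be repeated.
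\item[(c)] Any strict local maximum point of $\Psi$.
\end{enumerate}

\begin{theorem}\label{T4}
Let $N=4$, $k\ge1$, and let $\C$ be a peak set. For all $\lambda>\lambda_\kappa$ close to $\lambda_\kappa$ there are $(e,\pmb\xi_0)\in\C$ and a solution of \eqref{BN} of the form
\begin{equation}\label{form}
u_\lambda=\sum_{j=1}^k\beta_j\W_{\mu_j,\xi_j}+\tau e+\varphi_\lambda,\qquad |\xi_j-\xi_{j,0}|=o(1),\qquad \|\varphi_\lambda\|=o(\tau),
\end{equation}
where, with $c_1=8\pi^2/\lambda_\kappa$ and $c_2=b$,
\[
\mu_j=\big(|e(\xi_{j,0})|+o(1)\big)\mu,\qquad \tau=\frac{c_2\Psi_0\,\mu}{\ve},\qquad \mu=A_\ve\exp\Big(-\frac{c_1\Psi_0}{\ve}\Big),\qquad \ve\log A_\ve\to0 .
\]
If some point of $\C$ has pairwise distinct $\eta_j$, then $A_\ve\to A\in(0,\infty)$ and the $\xi_{j,0}$ are pairwise distinct. Otherwise $A_\ve\to\infty$.
\end{theorem}

\begin{theorem}\label{T5}
Let $N=5$, $k\ge1$, and let $\C$ be a peak set. For all $\lambda<\lambda_\kappa$ close to $\lambda_\kappa$ there are $(e,\pmb\xi_0)\in\C$ and a solution of \eqref{BN} of the form \eqref{form}, where
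\[
\tau=\ve^{3/4},\qquad \mu_j=\big(c_3^2\,e(\xi_{j,0})^2+o(1)\big)\ve^{3/2},\qquad c_3=\frac{3b}{2\lambda_\kappa\int_{\R^5}\U_{1,0}^2}.
\]
\end{theorem}

\subsection{Further remarks}
Theorem 1.1 of \cite{LVWW} corresponds to example (a). Theorem 1.2 of \cite{LVWW} corresponds to example (b) with distinct nodal domains if the maximizer of $\mathcal F$ is isolated, and to (a) otherwise. In both cases each $\xi_{j,0}$ is a local extremum point of $e$. The comparison requires four comments.

\emph{Coordinates.} In \cite{LVWW} the profile is written as $e=\sum_{l\le m}t_{l,0}e_l$, for any $1\le m\le m_\kappa$, in an orthogonal basis that is rotated during the proof. To get this form, choose an orthogonal basis with $\|e_l\|_2=\|e\|_2$ and $e=m^{-1/2}(e_1+\dots+e_m)$. A maximizer over $\Xi$ is also one over the span of $e_1,\dots,e_m$. For $m=m_\kappa$ any basis will do. For $m<m_\kappa$ the basis cannot be prescribed in advance (see the Appendix).

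\emph{The rate for $N=4$.} The reduction in \cite{LVWW} keeps the points a fixed distance apart. When the limit points are distinct, replacing $e$ by $Ae$ gives exactly the formulas stated there, with prefactor $1+o(1)$. But the limit points may be forced to coincide, as for $\kappa=1$ and $k\ge2$ in a ball. Theorem \ref{T4} still gives the solutions, with the same exponent. The prefactor $1+o(1)$ is then false in general, by Proposition \ref{PA}.

\emph{The rate for $N=5$.} Put $a_j=|e(\xi_{j,0})|$ and $L=\Psi_0^{1/4}$. By H\"older's inequality, the auxiliary function $\frac12\sum a_j^2\nu_j^2-\frac16(\sum a_j\nu_j^3)^2$ of \cite{LVWW} is maximal exactly at $\nu_j=a_j/L$. So our formula reads $\mu_j=(\nu_j^2+o(1))c_3^2L^2\ve^{3/2}$. Since $\|e\|_2^2=\|e\|_{2^*}^{2^*}$ on $\M$, our $\mu_j$ and $\tau$ are those of \cite[(5.3) and the proof of Lemma 5.4]{LVWW}. The statement of the theorem there differs from that proof by misprints in the exponents, and we follow the proof.

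\emph{Limits.} If $\C$ is a point, the whole family converges to it. In general $(e,\pmb\xi_0)\in\C$ may depend on $\lambda$, and can be fixed along subsequences. We do not claim that a prescribed point of a continuum of maximizers is reached. The argument of \cite{LVWW} treats the maximizers as individually stable and does not address this case.

\medskip
Our proof has three steps.
\begin{enumerate}
\item We project the bubbles with $(-\Delta-\lambda)^{-1}$ on $\Xi^\perp$, and keep them only $\sqrt\ve$ apart. In both dimensions the ansatz then equals the nearest bubble up to a \emph{uniform} error $O(\tau)$.
\item This gives the reduced energy up to $O(\mu^{7/3})$, where $\mu$ is the size of the $\mu_j$. No derivative of the energy has to be expanded.
\item For $N=5$ we maximize the reduced energy. For $N=4$ we first minimize it along rays, where an interpolation inequality shows that it is convex.
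\end{enumerate}
There are no cases according to $k$ or $m$, and the maximizers may be degenerate.

Several ingredients are borrowed. The shape of the solutions, their scales and the functions that govern them are due to \cite{IV,LVWW}. The variational reduction is the classical one of \cite{R,MP,IV}, and we prove all that we use. Projecting bubbles with $-\Delta-\lambda$ is a device from dimension three \cite{DDM,MS}. Obtaining clusters by maximizing against a repulsive interaction goes back to Kang and Wei \cite{KW}.

\subsection{Notations}
We write $\|\cdot\|$ for the norm of $H^1_0(\Omega)$, $\|\cdot\|_r$ for that of $L^r(\Omega)$, and $\|\cdot\|_*$ for that of $L^{2N/(N+2)}(\Omega)$. Integrals are over $\Omega$ unless another set is shown. The symbols $\lesssim$, $\sim$, $O$ and $o$ refer to $\ve\to0$ and are uniform in the other parameters.

\section{Setting of the problem}
Let $\lambda=\lambda_\kappa+\ve$ if $N=4$ and $\lambda=\lambda_\kappa-\ve$ if $N=5$. Put $f(s)=|s|^{p-1}s$. Solutions of \eqref{BN} are the critical points of
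\[
J(u)=\frac12\int(|\nabla u|^2-\lambda u^2)-\frac1{2^*}\int|u|^{2^*}.
\]
Since $p\ge2$, $J''$ is Lipschitz on bounded sets. Apart from standard elliptic estimates, we use one outside result, the nondegeneracy of the bubble \cite{BE,R}: \emph{the solutions in $D^{1,2}(\R^N)$ of $-\Delta\psi=p\,\U_{1,0}^{p-1}\psi$ are the linear combinations of the derivatives $\psi^0,\dots,\psi^N$ of $\U_{\mu,\xi}$ with respect to $\mu,\xi^1,\dots,\xi^N$ at $(1,0)$.}

Let $P$ be the $L^2$-projection onto $\Xi$, let $K(x,y)$ be its kernel, and let $\Xi^\perp=\{u\in H^1_0(\Omega):Pu=0\}$. Define $\G g\in\Xi^\perp$ by
\[
(-\Delta-\lambda)\G g=g-Pg .
\]
As $\lambda$ stays away from the other eigenvalues, $\|\G g\|\lesssim\|g\|_*$.

Let $\Gamma=\gamma|x|^{2-N}$ be the fundamental solution of $-\Delta$. Put $\Gamma_1=\frac1{8\pi^2}\log\frac1{|x|}$ if $N=4$ and $\Gamma_1=\frac\gamma{2|x|}=\Gamma*\Gamma$ if $N=5$, so that $-\Delta\Gamma_1=\Gamma$. Write the symmetric kernel of $\G$ as
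\begin{equation}\label{green}
G_\lambda(x,y)=\Gamma(x-y)+\lambda\Gamma_1(x-y)+h_\lambda(x,y).
\end{equation}
Fix an open set $\omega\Subset\Omega$. For $y\in\omega$, the function $h=h_\lambda(\cdot,y)$ solves $(-\Delta-\lambda)h=\lambda^2\Gamma_1(\cdot-y)-K(\cdot,y)$. The right-hand side is bounded in $L^4$, the boundary values are bounded in $C^2$, and $Ph$ is bounded. By the $W^{2,4}$ estimate, $h$ is bounded in $C^{1/2}(\overline\Omega)$. By symmetry, $h_\lambda$ is bounded in $C^{1/2}(\omega\times\omega)$. It depends continuously on $\lambda$, up to $\lambda=\lambda_\kappa$.

In Sections 2--4 the signs $\beta_j=\pm1$ are arbitrary, and $\mu,\tau$ are any numbers with
\begin{equation}\label{scales}
|\log\mu|\sim\ve^{-1},\quad\tau\sim\mu/\ve\quad(N=4),\qquad\qquad \mu\sim\ve^{3/2},\quad\tau\sim\ve^{3/4}\quad(N=5).
\end{equation}
We call $q=(\pmb\mu,\pmb\xi,v)\in(0,\infty)^k\times\omega^k\times\Xi$ \emph{admissible} if, with fixed constants,
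\[
\mu_j\sim\mu,\qquad \|v\|\lesssim\tau,\qquad \operatorname{dist}(\xi_j,\partial\omega)\gtrsim1,\qquad |\xi_i-\xi_j|\gtrsim\sqrt\ve\quad(i\ne j).
\]
Write $U_j=\U_{\mu_j,\xi_j}$. By scaling, and because $N<6$,
\begin{equation}\label{int}
\int_{\R^N}U_j^p=b\mu_j^\alpha,\qquad \|U_j\|_*+\|U_j^{p-1}\|_*\lesssim\mu^\alpha,\qquad \int U_j^{p-1}\lesssim\mu^2|\log\mu| .
\end{equation}
In both dimensions $(\mu/\ve)^\alpha\sim\tau$, so $U_j\lesssim\tau$ wherever $|x-\xi_j|\gtrsim\sqrt\ve$. Our ansatz is
\[
Z=Z_q=\sum_{j=1}^k\beta_jV_j+v,\qquad V_j=\G(\one_\omega U_j^p).
\]
For $a=(j,\ell)$, let $\partial_a=\mu_j\,\partial/\partial\mu_j$ if $\ell=0$ and $\partial_a=\mu_j\,\partial/\partial\xi_j^\ell$ if $1\le\ell\le N$. Each of these derivatives, and each of their iterates, maps $U_j^p$ to a function that is $O(U_j^p)$. Set
\[
Y_a=\one_\omega\partial_a(U_j^p),\qquad T_a=\G Y_a=\partial_aV_j,\qquad X_q=\Big\{\varphi\in\Xi^\perp:\int Y_a\varphi=0\text{ for all }a\Big\}.
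\]

\begin{lemma}\label{Lans}
For admissible $q$ and $a=(j,\ell)$,
\[
\|V_j-U_j\|_\infty+\|T_a-\partial_aU_j\|_\infty\lesssim\tau,\qquad \|V_j\|_*+\|V_j-\W_{\mu_j,\xi_j}\|\lesssim\mu^\alpha .
\]
\end{lemma}
\begin{proof}
Let $z$ be $U_j$ or $\partial_aU_j$, and let $g=-\Delta z$. Then $|g|\lesssim U_j^p$ and $z=\Gamma*g$. Outside $\omega$ we have $|g(y)|\lesssim\mu^{\alpha+2}(1+|y|)^{-N-2}$. So \eqref{green} gives, for $x\in\Omega$,
\begin{equation}\label{rep}
\G(\one_\omega g)(x)-z(x)=\int_\omega\big(\lambda\Gamma_1(x-y)+h_\lambda(x,y)\big)g(y)\,dy+O(\mu^{\alpha+2}).
\end{equation}
After the substitution $y=\xi_j+\mu_jy'$, the integral is $O(\mu|\log\mu|)$ if $N=4$ and $O(\mu^{1/2})$ if $N=5$. Both are $O(\tau)$.

Next, $\|G_\lambda(\cdot,y)\|_*\lesssim1$ for $y\in\omega$, so $\|V_j\|_*\lesssim\mu^\alpha$ by Minkowski's inequality. Finally,
\[
-\Delta(V_j-\W_{\mu_j,\xi_j})=\lambda V_j-P(\one_\omega U_j^p)-\one_{\Omega\setminus\omega}U_j^p,
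\]
and each term on the right is $O(\mu^\alpha)$ in the norm $\|\cdot\|_*$.
\end{proof}

Let $\Omega_j$ be the set of points of $\Omega$ whose nearest centre is $\xi_j$. Lemma \ref{Lans} yields the estimate on which the rest depends:
\begin{equation}\label{key}
Z=\beta_jU_j+O(\tau)\quad\text{and}\quad U_i=O(\tau)\ \ (i\ne j)\qquad\text{in }\Omega_j .
\end{equation}
In particular $\int U_i^pU_j\to0$ for $i\neq j$. The $\psi^\ell$ are mutually orthogonal by parity. So Lemma \ref{Lans} and scaling also show that
\begin{equation}\label{gram}
\text{the matrix }\Big(\int Y_aT_{a'}\Big)_{a,a'}\text{ tends to a fixed positive diagonal matrix.}
\end{equation}

\section{The nonlinear projected problem}

\begin{lemma}\label{Lerr}
For admissible $q$ and $\zeta\in\Xi^\perp$ we have $|J'(Z)\zeta|\lesssim\mu^{7/6}\|\zeta\|$.
\end{lemma}
\begin{proof}
By the definition of $V_j$, $J'(Z)\zeta=\int(\sum_j\beta_j\one_\omega U_j^p-f(Z))\zeta$. By \eqref{key}, the bracket is $O(\tau U_j^{p-1}+\tau^p)$ in $\Omega_j$. By \eqref{int} and \eqref{scales}, its norm $\|\cdot\|_*$ is $O(\tau\mu^\alpha+\tau^p)=O(\mu^{7/6})$.
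\end{proof}

\begin{proposition}\label{Plin}
For small $\ve$, admissible $q$ and $\varphi\in X_q$,
\[
\|\varphi\|\lesssim\sup\{J''(Z)[\varphi,\zeta]:\zeta\in X_q,\ \|\zeta\|\le1\}.
\]
\end{proposition}
\begin{proof}
Suppose that along a sequence $\ve\to0$ we have $\|\varphi\|=1$ while the supremum tends to $0$. By \eqref{key}, $f'(Z)-\sum_jf'(U_j)\to0$ in $L^{N/2}$. By \eqref{gram}, a bounded sequence $\zeta$ in $H^1_0(\Omega)$ with $P\zeta\to0$ and $\int Y_a\zeta\to0$ for all $a$ can be moved into $X_q$ by subtracting $P\zeta$ and a small combination of the $T_a$. For every such sequence, therefore,
\begin{equation}\label{test}
\int\Big(\nabla\varphi\cdot\nabla\zeta-\lambda\varphi\zeta-p\sum_jU_j^{p-1}\varphi\zeta\Big)\to0 .
\end{equation}
We use three choices of $\zeta$, passing to subsequences as needed.

First take a fixed $\zeta\in\Xi^\perp$. Since the bubbles concentrate, $\int U_j^p|\zeta|\to0$ and $\|U_j^{p-1}\zeta\|_*\to0$. By \eqref{test}, the weak limit of $\varphi$ belongs to $\Xi\cap\Xi^\perp=\{0\}$. Hence $\|\varphi\|_2\to0$.

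Next let $\phi$ be the weak limit in $D^{1,2}(\R^N)$ of $\mu_j^\alpha\varphi(\xi_j+\mu_j\,\cdot)$. It is orthogonal to the $\psi^\ell$, because $\varphi\in X_q$. Take $\zeta=\mu_j^{-\alpha}\chi((\cdot-\xi_j)/\mu_j)$, with $\chi\in C_c^\infty(\R^N)$ orthogonal to the $\psi^\ell$. The other bubbles are $O(\tau)$ on the support of $\zeta$. So \eqref{test} applies and gives
\[
\int_{\R^N}(\nabla\phi\cdot\nabla\chi-p\,\U_{1,0}^{p-1}\phi\chi)=0.
\]
These $\chi$ are dense in the orthogonal complement of the $\psi^\ell$, and the identity is trivial for $\chi=\psi^\ell$. Thus $\phi$ solves the linearized equation, and $\phi=0$ by nondegeneracy. Since $\U_{1,0}^{p-1}\in L^{N/2}(\R^N)$, it follows that $\int U_j^{p-1}\varphi^2\to0$.

Now $\zeta=\varphi$ in \eqref{test} gives $\|\varphi\|\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{Pred}
There is $r_0>0$ such that, for small $\ve$ and admissible $q$, exactly one $\varphi_q\in X_q$ with $\|\varphi_q\|\le r_0$ satisfies $J'(Z+\varphi_q)=0$ on $X_q$. It is $C^1$ in $q$, and
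\[
\|\varphi_q\|\lesssim\mu^{7/6},\qquad F(q):=J(Z+\varphi_q)=J(Z)+O(\mu^{7/3}).
\]
If $N=4$, then $F$ is smooth, and each derivative of $t\mapsto F(t\pmb\mu,\pmb\xi,tv)$ is bounded on $[\frac12,2]$, uniformly in $q$ and $\ve$.
\end{proposition}
\begin{proof}
The form $J''(Z)$ is symmetric, so by Proposition \ref{Plin} it has a uniformly bounded inverse on $X_q$. Since $J''$ is Lipschitz, the contraction principle and Lemma \ref{Lerr} give $\varphi_q$ and its bound. Taylor's formula gives the estimate for $F$.

With Lagrange multipliers $c_a$, the function $\varphi_q\in\Xi^\perp$ solves
\begin{equation}\label{lag}
J'(Z+\varphi)\zeta=\sum_ac_a\int Y_a\zeta\quad(\zeta\in\Xi^\perp),\qquad \int Y_a\varphi=0\quad\text{for all }a.
\end{equation}
The linearization of this system in $(\varphi,c)$ has a uniformly bounded inverse. Indeed, \eqref{gram} determines the component of the unknown along the $T_a$, Proposition \ref{Plin} determines its component in $X_q$, and testing with the $T_a$ determines the multipliers. The implicit function theorem gives the $C^1$ dependence.

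If $N=4$, then $J$ is a polynomial on $H^1_0(\Omega)$. Along the ray, every $t$-derivative of $Z$ is bounded in $H^1_0(\Omega)$, and every $t$-derivative of $Y_a$ is bounded in $L^{4/3}(\Omega)$. Differentiating \eqref{lag} repeatedly, we bound every $t$-derivative of $(\varphi,c)$, and hence of $F$.
\end{proof}

\section{The finite dimensional problem}

\begin{lemma}\label{Lcrit}
If $\ve$ is small and $q$ is an admissible critical point of $F$, then $u=Z_q+\varphi_q$ solves \eqref{BN}. Moreover $u=\sum_j\beta_j\W_{\mu_j,\xi_j}+v+o(\tau)$ in $H^1_0(\Omega)$.
\end{lemma}
\begin{proof}
The space $X_q$ does not depend on $v$, so the $v$-derivatives of $\varphi_q$ lie in $X_q$. Hence $\partial_vF=0$ says that $J'(u)$ vanishes on $\Xi$.

For $a=(j,\ell)$ we have $\partial_au=\beta_jT_a+\partial_a\varphi_q\in\Xi^\perp$. Differentiating the constraints gives $\int Y_{a'}\partial_a\varphi_q=-\int(\partial_aY_{a'})\varphi_q=o(1)$. By \eqref{lag},
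\[
0=\partial_aF=\sum_{a'}c_{a'}\Big(\beta_j\int Y_{a'}T_a+o(1)\Big).
\]
By \eqref{gram} all the multipliers vanish, so $J'(u)=0$. The last claim follows from Lemma \ref{Lans} and Proposition \ref{Pred}, since $\mu^\alpha+\mu^{7/6}=o(\tau)$.
\end{proof}

Put
\[
S_0=\frac1N\int_{\R^N}\U_{1,0}^{2^*},\qquad b_1=\iint_{\R^N\times\R^N}\Gamma_1(x-y)\,\U_{1,0}^p(x)\,\U_{1,0}^p(y)\,dx\,dy.
\]
For $N=5$ we have $b_1=\int_{\R^5}\U_{1,0}^2$, because $\Gamma_1=\Gamma*\Gamma$.

\begin{lemma}\label{Lexp}
For admissible $q$,
\[
F(q)=kS_0+J(v)-\sum_j\Big(b\beta_j\mu_j^\alpha v(\xi_j)+\frac{d_j}2\mu_j^2\Big)-b^2\sum_{i<j}\beta_i\beta_j(\mu_i\mu_j)^\alpha G_\lambda(\xi_i,\xi_j)+O(\mu^{7/3}),
\]
where $d_j=\lambda b_1+b^2\big(\frac\lambda{8\pi^2}\log\frac1{\mu_j}+h_\lambda(\xi_j,\xi_j)\big)$ if $N=4$, and $d_j=\lambda b_1$ if $N=5$.
\end{lemma}
\begin{proof}
By Proposition \ref{Pred} it suffices to expand $J(Z)$. Let $r_j=Z-\beta_jU_j$ and $\varrho=\sum_i(U_i+|V_i|)$. Then $|r_j-v|\le\varrho$ and $\int\varrho\lesssim\mu^\alpha$. In $\Omega_j$ we have $|r_j|\lesssim\tau$ by \eqref{key}, and so
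\[
\frac{|Z|^{2^*}}{2^*}=\frac{U_j^{2^*}}{2^*}+\beta_jU_j^pr_j+\frac{|r_j|^{2^*}}{2^*}+O(\tau^2U_j^{p-1}+\tau^pU_j),\qquad |r_j|^{2^*}=|v|^{2^*}+O(\tau^p\varrho).
\]
Outside $\Omega_j\cap\omega$ we have $U_j\lesssim\tau$, hence $U_j^{2^*}+U_j^p|r_j|\lesssim\tau^p\varrho$. Integrating and using \eqref{int},
\[
\int\frac{|Z|^{2^*}}{2^*}=\int\frac{|v|^{2^*}}{2^*}+\sum_j\int_\omega\Big(\frac{U_j^{2^*}}{2^*}+\beta_jU_j^pr_j\Big)+O(\tau^2\mu^2|\log\mu|+\tau^p\mu^\alpha).
\]
Since $Z-v\in\Xi^\perp$, the quadratic part is exactly
\[
\int(|\nabla Z|^2-\lambda Z^2)=\int(|\nabla v|^2-\lambda v^2)+\sum_j\beta_j\int_\omega U_j^p(\beta_jU_j+r_j-v).
\]
Now $r_j+v=2v+\beta_j(V_j-U_j)+\sum_{i\ne j}\beta_iV_i$. With \eqref{scales} we obtain
\[
J(Z)=kS_0+J(v)-\sum_j\int_\omega U_j^p\Big(\beta_jv+\frac12(V_j-U_j)+\frac12\sum_{i\ne j}\beta_i\beta_jV_i\Big)+O(\mu^{7/3}).
\]
Three integrals remain.

As $v$ is $O(\tau)$ in $C^1$, we have $\int_\omega U_j^pv=b\mu_j^\alpha v(\xi_j)+O(\tau\mu^{\alpha+1})$.

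In $\int_\omega U_j^p(V_j-U_j)$ we insert \eqref{rep}. The term with $\Gamma_1$ extends to $\R^N\times\R^N$ at a cost $O(\mu^3)$, and is then computed by scaling. The term with $h_\lambda$ equals $b^2\mu_j^{2\alpha}h_\lambda(\xi_j,\xi_j)+O(\mu^{2\alpha+1/2})$ by H\"older continuity. Thus $\int_\omega U_j^p(V_j-U_j)=d_j\mu_j^2+O(\mu^{5/2})$.

Finally, $\int_\omega U_j^pV_i=\iint_{\omega\times\omega}G_\lambda(x,y)U_j^p(x)U_i^p(y)$. On the product of two balls of radius $c\sqrt\ve$ about $\xi_j$ and $\xi_i$, with $c$ small, $G_\lambda$ is $O(\ve^{-\alpha})$ and its $C^{1/2}$ seminorm is $O(\ve^{-\alpha-1/4})$. Off this product, one of $U_i^p,U_j^p$ is $O(\tau^p)$. Therefore
\[
\int_\omega U_j^pV_i=b^2(\mu_i\mu_j)^\alpha G_\lambda(\xi_i,\xi_j)+O(\mu^{2\alpha+1/2}\ve^{-\alpha-1/4}+\tau^p\mu^\alpha).
\]
By \eqref{scales}, all these errors are $O(\mu^{7/3})$.
\end{proof}

\section{Solving the reduced problem: proof of the theorems}
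In each dimension we shall use variables $\theta=(w,\pmb s,\pmb\xi)$, with $w\in\Xi$ and $s_j>0$, and lift $\C$ to a compact set $\widehat\C$ of such $\theta$. Let $D$ be a small compact neighbourhood of $\widehat\C$ on which $\beta_jw(\xi_j)<0$ for all $j$. Then points carrying opposite signs stay apart on $D$. Choose $\omega$ to contain all the $\xi_j$ occurring in $D$, and put
\[
D_\ve=\{\theta\in D:|\xi_i-\xi_j|\ge\sqrt\ve\text{ for }i\ne j\}.
\]

\begin{lemma}\label{Lmax}
Let $Q(\theta)$ and $\mathcal P(w)\ge0$ be continuous. Assume that $\widehat\C$ is the set of maximum points of $Q$ on $D\cap\{\mathcal P=0\}$, with value $Q_0$. Let $\mathcal H_\ve$ be continuous on $D_\ve$ and satisfy
\[
\mathcal H_\ve=Q-\ve^{-1/2}\mathcal P-I_\ve+o(1),\qquad I_\ve=\sum_{i<j}a_{ij}(\theta)\beta_i\beta_j\,\ve^\alpha G_\lambda(\xi_i,\xi_j),\qquad a_{ij}\sim1.
\]
Then $\max_{D_\ve}\mathcal H_\ve\to Q_0$. If $\mathcal H_\ve(\theta_\ve)\to Q_0$, then $\operatorname{dist}(\theta_\ve,\widehat\C)\to0$, and $\theta_\ve$ is interior to $D_\ve$ for small $\ve$.
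\end{lemma}
\begin{proof}
By \eqref{green}, on $D_\ve$,
\[
I_\ve=\gamma\sum_{i<j,\ \beta_i=\beta_j}a_{ij}\Big(\frac{\sqrt\ve}{|\xi_i-\xi_j|}\Big)^{N-2}+o(1)\ge o(1).
\]
Take a point of $\widehat\C$ and move each $\xi_j$ by $j\ve^{1/4}$ in one fixed direction. At the new point $\mathcal H_\ve\to Q_0$.

Conversely, suppose that $\liminf\mathcal H_\ve(\theta_\ve)\ge Q_0$. Every limit point of $\theta_\ve$ has $\mathcal P=0$ and $Q\ge Q_0$, so it lies in $\widehat\C$. Hence $Q(\theta_\ve)\to Q_0$. This forces $\mathcal H_\ve(\theta_\ve)\to Q_0$ and $I_\ve(\theta_\ve)\to0$, so that $|\xi_i-\xi_j|/\sqrt\ve\to\infty$.
\end{proof}

\subsection{The case $N=4$}
\begin{proof}[Proof of Theorem \ref{T4}]
Write $\mu_j=\sigma s_j$ with $\pmb s\in\mathbb S^{k-1}$, and $v=b\sigma w/\ve$. Since $J(v)=-\frac\ve2\|v\|_2^2+O(\tau^4)$, Lemma \ref{Lexp} becomes
\begin{equation}\label{F4}
F=kS_0+\frac{\lambda b^2}{16\pi^2}\,\sigma^2\big(\log\sigma+H_\ve(\theta)\big)+O(\mu^{7/3}),\qquad H_\ve=\frac{16\pi^2}\lambda\Big(\frac Q\ve+B_\lambda\Big),
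\end{equation}
where
\begin{align*}
Q&=-\sum_j\beta_js_jw(\xi_j)-\frac12\|w\|_2^2,\\
B_\lambda&=\sum_js_j^2\Big(\frac{\lambda\log s_j}{16\pi^2}-\frac{h_\lambda(\xi_j,\xi_j)}2\Big)-\frac{\lambda b_1}{2b^2}-\sum_{i<j}\beta_i\beta_js_is_jG_\lambda(\xi_i,\xi_j).
\end{align*}

\emph{Step 1: the scale.} If $w=\rho e$ with $\rho>0$ and $e\in\M$, the Cauchy-Schwarz inequality gives
\[
Q\le\rho\sqrt{\Psi(e,\pmb\xi)}-\tfrac12\rho^2\le\tfrac12\Psi(e,\pmb\xi).
\]
Equality holds exactly when $\rho=\sqrt\Psi$ and $s_j=-\beta_je(\xi_j)/\sqrt\Psi$. These formulas define the lift $\widehat\C$. Lemma \ref{Lmax} applies to $Q+\ve B_\lambda$, with $\mathcal P=0$ and $Q_0=\Psi_0/2$. Hence $\Lambda_\ve=\max_{D_\ve}H_\ve$ satisfies $\ve\Lambda_\ve\to c_1\Psi_0$. Moreover the compact set
\[
\Theta_\ve=\{\theta\in D_\ve:\delta(\theta)\le\tfrac14\},\qquad \delta=\Lambda_\ve-H_\ve\ge0,
\]
lies in the interior of $D_\ve$ and approaches $\widehat\C$. Define
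\[
\sigma_0=\exp(-\Lambda_\ve-\tfrac12),\qquad \mu=\sigma_0/\sqrt{\Psi_0},\qquad \tau=b\Psi_0\mu/\ve.
\]
Then \eqref{scales} holds, and $q$ is admissible for $\theta\in\Theta_\ve$ and $\sigma=t\sigma_0$ with $t\in[\frac12,2]$.

\emph{Step 2: the critical point.} By \eqref{F4},
\[
\widetilde F(t,\theta):=\frac{16\pi^2(F-kS_0)}{\lambda b^2\sigma_0^2}=t^2\big(\log t-\delta(\theta)-\tfrac12\big)+R(t,\theta),\qquad R=O(\mu^{1/3}).
\]
Proposition \ref{Pred} gives $\partial_t^{17}R=O(\mu^{-2})$. Taylor's formula on intervals of small length $l$ yields the usual interpolation inequality
\[
\sup_t\big(|\partial_tR|+|\partial_t^2R|\big)\lesssim l^{-2}\sup_t|R|+l^{15}\sup_t|\partial_t^{17}R|.
\]
With $l=\mu^{1/7}$ the right-hand side is $O(\mu^{1/21})$. Thus
\[
\partial_t\widetilde F=2t(\log t-\delta)+o(1),\qquad \partial_t^2\widetilde F=2(\log t-\delta+1)+o(1)\gtrsim1,
\]
where we used $\log2<\frac34$. So $\widetilde F(\cdot,\theta)$ has a unique minimum point $t(\theta)=\exp\delta(\theta)+o(1)$, which is interior and depends smoothly on $\theta$. The minimum value is $-\frac12\exp(2\delta(\theta))+o(1)$.

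Let $\theta_\ve$ maximize this value on $\Theta_\ve$. Then $\delta(\theta_\ve)\to0$, so $\theta_\ve$ is interior to $\Theta_\ve$, and $(t(\theta_\ve),\theta_\ve)$ is a critical point of $\widetilde F$ with $t(\theta_\ve)\to1$. By Lemma \ref{Lcrit} it gives a solution. Let $(e,\pmb\xi_0)\in\C$ correspond to a point of $\widehat\C$ nearest to $\theta_\ve$. Then $v=\tau(e+o(1))$ and $\mu_j=(|e(\xi_{j,0})|+o(1))\mu$, as claimed.

\emph{Step 3: the prefactor.} We have $A_\ve=\Psi_0^{-1/2}\exp(c_1\Psi_0/\ve-\Lambda_\ve-\frac12)$, so $\ve\log A_\ve\to0$. Also
\[
\Lambda_\ve-\frac{c_1\Psi_0}\ve=\frac{16\pi^2}\lambda\max_{D_\ve}\Big(\frac{Q-Q_0}\ve+B_\lambda\Big)-\frac{8\pi^2\Psi_0}{\lambda\lambda_\kappa}.
\]
The function $B_\lambda(\theta)$ extends continuously to $\theta\in D$ and $\lambda=\lambda_\kappa$, with values in $[-\infty,\infty)$. It equals $-\infty$ exactly when two of the points coincide. Since $Q\le Q_0$ with equality on $\widehat\C$, and the maximum points approach $\widehat\C$, the maximum above tends to $\max_{\widehat\C}B_{\lambda_\kappa}$. This limit is finite exactly when some point of $\C$ has distinct $\eta_j$. In that case $B_\lambda(\theta_\ve)$ is bounded below, so the $\xi_j$ stay apart.
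\end{proof}

\subsection{The case $N=5$}
\begin{proof}[Proof of Theorem \ref{T5}]
Write $v=\ve^{3/4}w$ and $\mu_j=\ve^{3/2}s_j$, so that $J(v)=\ve^{5/2}\mathcal F(w)$. By Lemma \ref{Lexp}, the function
\[
\mathcal H_\ve=\ve^{-3}\big(F-kS_0-\ve^{5/2}\max\mathcal F\big)
\]
has the form required in Lemma \ref{Lmax}, with $\mathcal P=\max\mathcal F-\mathcal F$, $a_{ij}=b^2(s_is_j)^{3/2}$ and
\[
Q=\sum_j\Big(b\,|w(\xi_j)|\,s_j^{3/2}-\frac{\lambda_\kappa b_1}2s_j^2\Big).
\]
For $w\in\M=\{\mathcal P=0\}$ we have $Q\le\frac b4c_3^3\Psi(w,\pmb\xi)$, with equality exactly when $s_j=c_3^2w(\xi_j)^2$ for all $j$. This defines the lift $\widehat\C$. By Lemma \ref{Lmax}, a maximum point of $F$ on $D_\ve$ is interior and approaches $\widehat\C$. Lemma \ref{Lcrit} gives the solution.
\end{proof}

\appendix
\section{Two restrictions that cannot be removed}
This appendix is not used in the proofs above. It justifies two comments of Section 1.3. Let $N=4$ and let $\Omega$ be a ball centred at $0$.

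First, the basis cannot be prescribed. Suppose that \eqref{form} holds with $k=1$ and $\tau\sim\mu_1/\ve$. Testing \eqref{BN} with $e'\in\Xi$ gives $\ve\tau\int ee'+b\beta_1\mu_1e'(\xi_{1,0})=o(\mu_1)$. So $e$ is a multiple of $K(\cdot,\xi_{1,0})$, which is invariant under the rotations fixing $\xi_{1,0}$. Hence, for $m=1$, one cannot prescribe as $e_1$ an eigenfunction of the form $x_1x_2\,g(|x|)$.

Second, the prefactor cannot stay bounded when the limit points coincide.

\begin{proposition}\label{PA}
Let $\kappa=1$, let $e>0$ belong to $\M$, and put $\Psi_0=2e(0)^2$ and $\mu=\exp(-c_1\Psi_0/\ve)$. There is no sequence of solutions $u=-\W_{\mu_1,\xi_1}-\W_{\mu_2,\xi_2}+\tau e+o(\tau)$ with $\lambda\to\lambda_1^+$, $\xi_j\to0$, $\mu_j\sim\mu$ and $\tau\sim\mu/\ve$.
\end{proposition}
\begin{proof}
Suppose there is one. Write $-u=S+\phi$, with $S=\W_{\mu_1,\xi_1}+\W_{\mu_2,\xi_2}$ and $\|\phi\|\lesssim\tau$. Put $\nu=\mu/|\xi_1-\xi_2|$. Then $\nu\to0$, since otherwise rescaling would show that a sum of two bubbles solves $-\Delta U=U^3$.

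Let $\psi=\mu_1\partial_{\mu_1}U_1$ and $\chi=\mu_1\partial_{\mu_1}\W_{\mu_1,\xi_1}$. By the maximum principle, $S=U_1+U_2+O(\mu)$ and $\chi=\psi+O(\mu)$. By scaling,
\[
\int U_1^2\psi U_2\sim\nu^2,\qquad \int U_1^2U_2^2=o(\nu^2),\qquad \|U_1^2U_2\|_*+\|U_1U_2^2\|_*\lesssim\nu^2.
\]
Therefore
\begin{align*}
J'(S)\chi&=\int(U_1^3+U_2^3-S^3-\lambda S)\chi=-(3+o(1))\int U_1^2\psi U_2+O(\mu^2|\log\mu|),\\
J''(S)[\chi,\phi]&=\int(3U_1^2\psi-3S^2\chi-\lambda\chi)\phi=O\big((\mu+\nu^2)\tau\big).
\end{align*}
Since $0=J'(S+\phi)\chi=J'(S)\chi+J''(S)[\chi,\phi]+O(\tau^2)$, we get $\nu\lesssim\tau$. That is, $|\xi_1-\xi_2|\gtrsim\ve$.

Sections 2--4 remain valid at this separation, with $\mu/\ve^2$ in place of $\tau$. Indeed, for $N=4$ each error has a positive power of $\mu$ to spare and grows only by a power of $1/\ve$. Take $v=Pu$. By \eqref{gram} and the inverse function theorem, moving $(\mu_j,\xi_j)$ by $O(\tau\mu)$ achieves $u-Z_q\in X_q$ with $\|u-Z_q\|\lesssim\tau$. By uniqueness in Proposition \ref{Pred}, $u=Z_q+\varphi_q$, so $q$ is a critical point of $F$.

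Differentiating \eqref{F4} along the ray, as in Step 2 above, gives $\log\sigma+H_\ve(\theta)+\frac12=o(1)$. But $Q\le\Psi_0/2$, and $B_\lambda(\theta)\to-\infty$ because $|\xi_1-\xi_2|\to0$. Hence $H_\ve(\theta)-c_1\Psi_0/\ve\to-\infty$, and $\sigma/\mu\to\infty$. This contradicts $\mu_j\sim\mu$.
\end{proof}

\end{document}
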